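\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Bzero}{\mathcal B_{\delta_0}}
\newcommand{\Bone}{\mathcal B_{\delta_1}}
\newcommand{\bLam}{\underline\Lambda}
\newcommand{\Lamb}{\overline\Lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Self-similar diffusion limits for the Riemann problem.\\
A proof without interaction estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Joseph and LeFloch on the Riemann problem for
$\del_t u+A(u)\,\del_x u=\eps\,t\,\del_x(B(u)\,\del_x u)$, where $A$ is strictly hyperbolic and $B$ is close to the identity: small data give rise to self-similar solutions of uniformly bounded variation, which converge as $\eps\to0$. With its coefficients frozen, the equation for $B(u)u'$ is linear and has a basis of exact solutions, each of which is a probability density times a vector of almost constant direction. Existence and the variation bound then follow from the inversion of one matrix and Schauder's theorem. The same basis shows that the whole family converges in $L^1$, at the rate $\sqrt\eps$.
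\end{abstract}

\section{Introduction}

This note is devoted to a theorem of Joseph and LeFloch \cite{JL} on the approximation of the hyperbolic system
\be\label{hyp}
\del_t u+A(u)\,\del_x u=0,\qquad t>0,\quad x\in\RR,
\ee
with Riemann data
\be\label{data}
u(0,x)=u_l\ \ (x<0),\qquad u(0,x)=u_r\ \ (x>0).
\ee
The unknown takes its values in the ball $\Bzero\subset\RR^N$ of center $0$ and radius $\delta_0$. The matrix $A(u)$ is smooth and has real eigenvalues $\lam_1(u)<\dots<\lam_N(u)$, with left and right eigenvectors $l_j(u)$, $r_j(u)$. Neither conservation form nor genuine non-linearity is assumed.

The approximation is of the self-similar type studied by Dafermos \cite{D1} (see \cite[Section 9.8]{D2} for its history):
\be\label{visc}
\del_t u_\eps+A(u_\eps)\,\del_x u_\eps=\eps\,t\,\del_x\bigl(B(u_\eps)\,\del_x u_\eps\bigr),\qquad\eps>0,
\ee
where $B$ is smooth and
\be\label{eta}
\sup_{\Bzero}|B-\Id|\le\eta.
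\ee

The main issue is to bound the total variation of $u_\eps=u_\eps(x/t)$ independently of $\eps$. For $B=\Id$ this was done by Tzavaras \cite{T}, whose analysis was extended to non-conservative systems in \cite{LT} and to boundary problems in \cite{JL2}. The case \eqref{eta} is due to Joseph and LeFloch \cite{JL,JL5}, and was carried over to coupled systems in \cite{BCL}. These works expand $u_\eps'$ along eigenvectors, or generalized eigenvectors, evaluated at $u_\eps$. Differentiating these vectors produces quadratic source terms and, when $B\ne\Id$, a linear coupling. One must then construct linearized wave measures, estimate their interaction coefficients, and solve a non-linear system for the components.

We keep from these works the use of frozen coefficients and of normalized wave measures, but we let the differential equation choose the directions of the expansion. The frozen problem then decouples exactly, and there is no source term to estimate. The linear fact behind this is classical in stability theory: for a system with separated exponents, a small perturbation changes the directions of solutions only slightly \cite{M,C,P}. We prove the version we need by the Lyapunov--Perron method. The idea of replacing eigenvectors by better adapted directions is also central to Bianchini and Bressan \cite{BB}, who obtain theirs from a center manifold.

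The variation bound gives convergence along a subsequence. To obtain convergence of the whole family without a uniqueness theory for the limit (for which see \cite{B,CS}), we compare two solutions through inverse distribution functions. This device was used for scalar laws in \cite{BBL}, and our comparison is a viscous analogue of the contraction argument by which wave curves are built in \cite{BB,B}. No result of the works just cited is used in the proofs.

\section{Main results}

As in \cite{JL}, the characteristic speeds are supposed to satisfy $\bLam_j\le\lam_j(u)\le\Lamb_j$ on $\Bzero$, where
$$
-L<\bLam_1<\Lamb_1<\bLam_2<\dots<\bLam_N<\Lamb_N<L.
$$
In the variable $y=x/t\in[-L,L]$, the problem \eqref{data}--\eqref{visc} reads
\be\label{bvp}
\eps\bigl(B(u_\eps)\,u_\eps'\bigr)'=\bigl(A(u_\eps)-y\bigr)u_\eps',\qquad u_\eps(-L)=u_l,\quad u_\eps(L)=u_r.
\ee

\begin{theorem}[Joseph and LeFloch]\label{main}
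There are constants $\eta,\delta_1,C_0>0$ such that the following holds under \eqref{eta}, for all $u_l,u_r\in\Bone$.
\begin{enumerate}
\item[(i)] For every $\eps>0$, problem \eqref{bvp} has a smooth solution $u_\eps:[-L,L]\to\Bzero$ with $TV(u_\eps)\le C_0|u_r-u_l|$.
\item[(ii)] As $\eps\to0$, the family $u_\eps$ converges in $L^1$ to a function $u:[-L,L]\to\Bzero$. This function satisfies $TV(u)\le C_0|u_r-u_l|$ and is constant on every interval $[\Lamb_j,\bLam_{j+1}]$.
\item[(iii)] If $A=Df$, then $u(x/t)$, extended by $u_l$ and $u_r$, solves $\del_tu+\del_xf(u)=0$ in the sense of distributions. Moreover, $\del_tU(u)+\del_xF(u)\le0$ for every $C^2$ entropy pair $(U,F)$ such that $\nabla^2U\cdot B\ge0$.
\end{enumerate}
\end{theorem}

Entropy pairs are understood to be defined where the solutions take their values, for instance on $\Bzero$. The constants $\eta$ and $C_0$ do not depend on $B$, and $\delta_1$ depends on $B$ only through a Lipschitz bound. The proof also gives a rate, which is not stated in \cite{JL}.

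\begin{theorem}\label{rate}
In Theorem~\ref{main} one has $\|u_\eps-u\|_{L^1(-L,L)}\le C_0|u_r-u_l|\sqrt\eps$ for $0<\eps\le1$.
\end{theorem}

This rate is attained for $N=1$, $A=0$, $B=1$, where $u_\eps'$ is proportional to $e^{-y^2/(2\eps)}$.

\subsection*{Notation and choice of constants}

We work in the basis $e_j=r_j(0)$, write $z=\sum_jz^je_j$, and use the norm $|z|=\sum_j|z^j|$. The induced norm of a matrix is the largest norm of its columns. This choice affects only the values of $\eta,\delta_1,C_0$. The matrix $D=A(0)$ is diagonal with entries $d_j=\lam_j(0)$, and we fix $\gamma\in(0,1]$ such that $d_{j+1}-d_j\ge\gamma$ for all $j$. For $w=B(u_\eps)u_\eps'$, the equation in \eqref{bvp} becomes
$$
\eps w'=\bigl(D-y+E(u_\eps,y)\bigr)w,\qquad E(u,y):=(A(u)-y)B(u)^{-1}-(D-y).
$$

The letter $C$ denotes constants depending only on $N,\gamma,L,\bLam_j,\Lamb_j$. We fix $\kappa\in(0,\gamma/24]$; in Step 3 it will be required to be small in terms of such constants. Normalize $l_j(u)$ near $u=0$ by $l_j(u)\cdot e_j=1$. By continuity, we can choose $\eta$ and $\delta$ so that $\Omega=\{|u|\le\delta\}\subset\Bzero$ and, for $u\in\Omega$, $|y|\le L$, $z\in\RR^N$,
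\begin{gather}
|E(u,y)|\le\kappa,\qquad|B(u)^{-1}-\Id|\le\kappa,\label{small}\\
|\lam_j(u)-d_j|\le\kappa,\qquad|l_j(u)\cdot z|\le|z|.\label{eig}
\end{gather}
Let $K$ be a Lipschitz constant in $u$ for both $E$ and $B^{-1}$ on this set. Since $\del_yE=\Id-B^{-1}$, we have, after decreasing $\delta$,
\be\label{lip}
|E(u,y)-E(\tilde u,\tilde y)|\le K|u-\tilde u|+\kappa|y-\tilde y|,\qquad K\delta\le\kappa.
\ee
Finally, we choose $\delta_1$ so that $|u_l|,|u_r|\le\delta/7$, and we set $\sigma=|u_r-u_l|$.

\subsection*{The linear system}

\begin{theorem}\label{lin}
Let $\eps>0$, and let $M$ be a continuous matrix function on $[-L,L]$ with $|M|\le\kappa$. The system $\eps w'=(D-y+M)w$ has solutions $\varphi_ip_i$, $1\le i\le N$, where the scalars $\varphi_i$ and the vectors $p_i$ are of class $C^1$ and
$$
\varphi_i>0,\qquad\int_{-L}^L\varphi_i\,dy=1,\qquad|p_i-e_i|\le\frac16.
$$
For fixed $\eps$, the maps $M\mapsto(\varphi_i,p_i)$ are continuous and bounded in the uniform norm.
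\end{theorem}

\begin{proof}
Fix $i$ and set $H(M,p)=Mp-(Mp)^ip$. Let $c_k=-L$ for $k<i$ and $c_k=L$ for $k>i$. By substitution, $\varphi p$ is a solution provided that $p^i=1$ and
\begin{align}
\eps\varphi'&=\bigl(d_i-y+(Mp)^i\bigr)\varphi,\label{phi}\\
\eps(p^k)'&=(d_k-d_i)p^k+H^k(M,p),\qquad p^k(c_k)=0\qquad(k\ne i).\label{ric}
\end{align}
On the set $\Sigma=\{p:\ p^i=1,\ |p-e_i|\le1\}$ we have $|p|\le2$, and $|z-z^ip|\le|z|$ for every $z$. With $z=Mp-\tilde M\tilde p$, the difference $H(M,p)-H(\tilde M,\tilde p)$ equals $z-z^ip-(\tilde M\tilde p)^i(p-\tilde p)$. Hence, for $p,\tilde p\in\Sigma$ and $|M|,|\tilde M|\le\kappa$,
\be\label{H}
|H(M,p)|\le2\kappa,\qquad|H(M,p)-H(\tilde M,\tilde p)|\le2|M-\tilde M|+3\kappa|p-\tilde p|.
\ee
Problem \eqref{ric} is equivalent to
$$
p^k(y)=\frac1\eps\int_{c_k}^ye^{(d_k-d_i)(y-\xi)/\eps}\,H^k\bigl(M(\xi),p(\xi)\bigr)\,d\xi\qquad(k\ne i).
$$
By the choice of $c_k$, all the kernels are bounded by $\eps^{-1}e^{-\gamma|y-\xi|/\eps}$, whose integral over $\RR$ is $2/\gamma$. The right-hand side therefore defines a map of $C([-L,L];\Sigma)$ into itself, with values within $4\kappa/\gamma\le1/6$ of $e_i$, and with Lipschitz constant $6\kappa/\gamma\le1/4$. Its fixed point $p_i$ depends continuously on $M$, by \eqref{H}.

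Let $\varphi_i$ be the solution of the scalar equation \eqref{phi} with integral $1$. It is a normalized exponential, so it is positive, depends continuously on $M$, and is bounded in terms of $\eps$ and $L$.
\end{proof}

\subsection*{Proof of Theorems \ref{main} and \ref{rate}}

\paragraph{Step 1. Existence and the variation bound.}
Given $\bar u\in C([-L,L];\Omega)$, apply Theorem~\ref{lin} with $M(y)=E(\bar u(y),y)$, and set $b_j=B(\bar u)^{-1}p_j$. By \eqref{small}, $|b_j-e_j|\le1/2$. Since the $\varphi_j$ are probability densities, the matrix $S$ with columns $\int_{-L}^L\varphi_jb_j\,dy$ satisfies $|S-\Id|\le1/2$. Thus $|S^{-1}|\le2$, and we may define
\be\label{T}
\tau=S^{-1}(u_r-u_l),\qquad(T\bar u)(y)=u_l+\sum_j\tau^j\int_{-L}^y\varphi_jb_j\,d\xi.
\ee
The function $T\bar u$ equals $u_l$ at $-L$ and $u_r$ at $L$, and
\be\label{TV}
TV(T\bar u)\le\tfrac32|\tau|\le3\sigma.
\ee
In particular $|T\bar u|\le\delta/7+6\delta/7$, so $T$ maps the closed convex set $C([-L,L];\Omega)$ into itself. For fixed $\eps$, Theorem~\ref{lin} shows that $T$ is continuous and that the functions $T\bar u$ are uniformly Lipschitz. By the theorems of Ascoli and Schauder, $T$ has a fixed point; we choose one and call it $u_\eps$.

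The function $w=B(u_\eps)u_\eps'=\sum_j\tau^j\varphi_jp_j$ solves the linear system, so $u_\eps$ solves \eqref{bvp}. It is smooth, because $(u_\eps,w)$ is a $C^1$ solution of a smooth first-order system. With \eqref{TV}, this proves (i).

\paragraph{Step 2. Location of the waves.}
From now on $\varphi_i,p_i,b_i,S,\tau$ are those associated with $\bar u=u_\eps$. We shall use the following inequality twice. Let $V>0$ and $z$ be scalar $C^1$ functions on a compact interval, with $Vz'=\mu z+g$ for a constant $\mu\ne0$. Let $c$ be the right endpoint if $\mu>0$, and the left one if $\mu<0$. Integrating the identity $(V|z|)'=(\mu+V')|z|+g\operatorname{sgn}z$, valid almost everywhere, gives
\be\label{L1}
|\mu|\int|z|\le V(c)|z(c)|+\int|V'|\,|z|+\int|g|.
\ee

Differentiate \eqref{ric} and apply \eqref{L1} with $V=\eps$ and $z=(p_i^k)'$, noting that $\eps z=H^k$ at $c_k$. Summing over $k$ and using \eqref{H} and \eqref{lip}, we get
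$$
\gamma\int_{-L}^L|p_i'|\,dy\le4\kappa+\int_{-L}^L\bigl(2K|u_\eps'|+2\kappa+3\kappa|p_i'|\bigr)\,dy.
$$
Since $K\sigma\le\kappa\le\gamma/24$, this and \eqref{TV} yield
\be\label{TVp}
\int_{-L}^L|p_i'|\,dy\le C.
\ee

Next, multiply the equation $\eps(\varphi_ip_i)'=(A(u_\eps)-y)\varphi_ib_i$ by $l=l_i(u_\eps)$:
$$
\frac{\varphi_i'}{\varphi_i}=\frac{l\cdot b_i}{l\cdot p_i}\;\frac{\lam_i(u_\eps)-y}{\eps}-\frac{l\cdot p_i'}{l\cdot p_i}.
$$
By \eqref{eig}, both $l\cdot b_i$ and $l\cdot p_i$ lie in $[1/2,3/2]$. Their ratio is thus at least $1/3$, and the last term is bounded in $L^1$ by \eqref{TVp}. Consider the interval $I_i=\lam_i(\Omega)\subset[\bLam_i,\Lamb_i]$. By integration, for $h\ge0$ and arguments in $[-L,L]$,
$$
\varphi_i(\xi\pm h)\le Ce^{-h^2/(6\eps)}\varphi_i(\xi),
$$
with the sign $+$ if $\xi\ge\max I_i$ and the sign $-$ if $\xi\le\min I_i$. Integrating in $\xi$, we see that the mass of $\varphi_i$ at distance greater than $h$ from $I_i$ is at most $Ce^{-h^2/(6\eps)}$. We also have $\varphi_i(-L)\le C\varphi_i(\xi)$ for all $\xi\in[-L,\bLam_1]$. Integrating these two bounds, in $h$ and in $\xi$ respectively, we obtain
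\be\label{loc}
\int_{-L}^L\dist(y,I_i)\,\varphi_i\,dy\le C\sqrt\eps,\qquad\varphi_i(-L)\le C.
\ee
Set $\Phi_i(y)=\int_{-L}^y\varphi_i\,d\xi$. If $i<j$ and $m$ is the midpoint of $[\Lamb_i,\bLam_{i+1}]$, then \eqref{loc} implies
\be\label{order}
\int_{-L}^L\varphi_j(1-\Phi_i)\,dy=\int_{-L}^L\varphi_i\Phi_j\,dy\le\Phi_j(m)+1-\Phi_i(m)\le C\sqrt\eps.
\ee

\paragraph{Step 3. The family is Cauchy in $L^1$.}
This step can be skipped if one only wants convergence along a subsequence. We parametrize the $i$-th wave by its mass $s=\Phi_i(y)\in[0,1]$, and set
\begin{gather*}
Y_i=\Phi_i^{-1},\qquad X_i=u_\eps(Y_i),\qquad P_i=p_i(Y_i),\qquad V_i=\eps\varphi_i(Y_i),\\
E_i=E(X_i,Y_i),\qquad G_i=(E_iP_i)^i.
\end{gather*}
With a dot for $d/ds$, the definition of $Y_i$ and \eqref{phi}--\eqref{ric} give
\be\label{mass}
V_i\dot Y_i=\eps,\qquad\dot V_i=d_i-Y_i+G_i,\qquad V_i\dot P_i^k=(d_k-d_i)P_i^k+H^k(E_i,P_i).
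\ee
Let $\eps,\tilde\eps\in(0,1]$. A tilde marks the quantities associated with $\tilde\eps$. We write $\Delta Z=Z-\tilde Z$, and $\|\cdot\|$ is the norm of $L^1(0,1)$. Put
$$
\omega=\sqrt{\eps+\tilde\eps},\qquad\theta=\omega+\max_i\bigl(K\|\Delta X_i\|+\kappa\|\Delta Y_i\|\bigr).
$$
We shall show that $\theta\le2\omega$. Fix $i$ and omit it from the functions of $s$. By \eqref{lip}, $\|\Delta E\|\le\theta$, and hence $\|\Delta G\|\le2\theta+\kappa\|\Delta P\|$.

\smallskip
{\sl Speeds.} The first equation in \eqref{mass} gives the one-sided bound
$$
\Delta V\,\Delta\dot Y=\eps+\tilde\eps-\tilde\eps\,V/\tilde V-\eps\,\tilde V/V\le\omega^2.
$$
The function $\beta(z)=z/\sqrt{z^2+\omega^2}$ satisfies $|\beta|\le1$, $0\le\beta'\le1/\omega$ and $z\beta(z)\ge|z|-\omega$. Multiply $\Delta Y=\Delta G-\Delta\dot V$ by $\beta(\Delta Y)$ and integrate by parts. Since $\Delta Y$ vanishes at $s=0$ and $s=1$,
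$$
\|\Delta Y\|-\omega\le\|\Delta G\|+\int_0^1\beta'(\Delta Y)\,\Delta\dot Y\,\Delta V\,ds\le\|\Delta G\|+\omega.
$$
Also $\|\Delta\dot V\|\le\|\Delta Y\|+\|\Delta G\|$, and $|\Delta V(0)|\le C\omega$ by \eqref{loc}. Therefore
\be\label{YV}
\|\Delta Y\|+\sup|\Delta V|\le C\theta+C\kappa\|\Delta P\|.
\ee

{\sl Directions.} For $k\ne i$, the last equation in \eqref{mass} gives
$$
V\Delta\dot P^k=(d_k-d_i)\Delta P^k+\Delta H^k-\Delta V\,\frac{d\tilde P^k}{ds}.
$$
We apply \eqref{L1}, whose boundary term vanishes by \eqref{ric}, and sum over $k$. By \eqref{H} and \eqref{TVp},
$$
\gamma\|\Delta P\|\le\int_0^1|\dot V|\,|\Delta P|\,ds+2\theta+3\kappa\|\Delta P\|+C\sup|\Delta V|.
$$
Here $|\Delta P|\le1$, and $|\dot V|\le\dist(Y,I_i)+3\kappa$ by \eqref{eig} and \eqref{mass}. By \eqref{loc}, the integral is at most $C\omega+3\kappa\|\Delta P\|$. With \eqref{YV} we obtain $\gamma\|\Delta P\|\le C\theta+C\kappa\|\Delta P\|$. For $\kappa$ small, it follows that
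\be\label{PY}
\|\Delta P_i\|+\|\Delta Y_i\|\le C\theta\qquad(1\le i\le N).
\ee

{\sl States.} Let $R_j=B(X_j)^{-1}P_j$. Then $|R_j|\le3/2$, and $\|\Delta R_j\|\le C\theta$ by \eqref{PY} and the definition of $\theta$. The columns of $S$ are $\int_0^1R_j\,ds$, and $S\Delta\tau=-(\Delta S)\tilde\tau$; hence $|\Delta\tau|\le C\sigma\theta$. Formula \eqref{T} reads $u_\eps(y)=u_l+\sum_j\tau^j\int_0^{\Phi_j(y)}R_j\,ds$. Thus, for all $y$ and $\tilde y$,
\be\label{two}
|u_\eps(y)-u_{\tilde\eps}(\tilde y)|\le C\sigma\Bigl(\theta+\sum_j|\Phi_j(y)-\tilde\Phi_j(\tilde y)|\Bigr).
\ee

Take first $y=Y_i(s)$ and $\tilde y=\tilde Y_i(s)$. The term $j=i$ vanishes. For $j\ne i$, by \eqref{order}, the functions $\Phi_j(Y_i)$ and $\tilde\Phi_j(\tilde Y_i)$ are within $C\omega$, in $L^1(0,1)$, of the same constant: $0$ if $j>i$, and $1$ if $j<i$. Hence $\|\Delta X_i\|\le C\sigma\theta$. Since $K\sigma\le\kappa$, this and \eqref{PY} give $\theta\le\omega+C\kappa\theta$. For $\kappa$ small we conclude that $\theta\le2\omega$.

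Now take $\tilde y=y$ in \eqref{two} and integrate. We have $\int_{-L}^L|\Delta\Phi_j|\,dy=\|\Delta Y_j\|$, both sides being the area between the graphs of $\Phi_j$ and $\tilde\Phi_j$. By \eqref{PY},
\be\label{cauchy}
\|u_\eps-u_{\tilde\eps}\|_{L^1(-L,L)}\le C\sigma\sqrt{\eps+\tilde\eps}.
\ee

\paragraph{Step 4. The limit.}
By \eqref{TV} and Helly's theorem, $u_\eps$ converges pointwise along some sequence $\eps\to0$ to a function $u:[-L,L]\to\Omega$ with $TV(u)\le3\sigma$. By \eqref{cauchy}, the whole family converges to $u$ in $L^1$, and Theorem~\ref{rate} holds.

Since $|u_\eps'|\le3\sigma\sum_i\varphi_i$, estimate \eqref{loc} shows that the variation of $u_\eps$ tends to zero on every compact interval that avoids all the $I_i$. So $u=u_l$ on $[-L,\bLam_1)$, $u=u_r$ on $(\Lamb_N,L]$, and $u$ is constant on each $(\Lamb_j,\bLam_{j+1})$. We give $u$ the same constant value at $\Lamb_j$ and $\bLam_{j+1}$. This replaces finitely many values by one-sided limits and does not increase the variation, so (ii) is proved.

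Suppose now that $A=Df$, $\nabla F=\nabla U\,A$ and $\nabla^2U\cdot B\ge0$. From \eqref{bvp},
\begin{align*}
-yu_\eps'+f(u_\eps)'&=(\eps Bu_\eps')',\\
-yU(u_\eps)'+F(u_\eps)'&=(\eps\nabla U\,Bu_\eps')'-\eps\,u_\eps'\cdot\nabla^2U\,Bu_\eps'\le(\eps\nabla U\,Bu_\eps')'.
\end{align*}
By \eqref{TV}, $\eps u_\eps'\to0$ in $L^1$. Hence $-yu'+f(u)'=0$ and $-yU(u)'+F(u)'\le0$ as distributions on $(-L,L)$. As $u$ is constant near $\pm L$, its extension satisfies the same relations on $\RR$. Finally, let $\zeta$ be a test function on $\{t>0\}$, and put $\psi(y)=\int_0^\infty\zeta(t,ty)\,dt$. The change of variable $x=ty$ gives
$$
\langle\del_tU(u)+\del_xF(u),\zeta\rangle=\langle-yU(u)'+F(u)',\psi\rangle,
$$
and the same identity holds for the pair $(u,f(u))$. Since $\psi\ge0$ when $\zeta\ge0$, this proves (iii). \qed

\section{Generalizations}

Theorem~\ref{lin} and the construction of the fixed point in Step 1 use only \eqref{small} and the continuity of the coefficients. They apply unchanged on any compact subinterval of $[-L,L]$, and when $B$ also depends on $y$. This gives existence and a uniform variation bound for two further problems considered in \cite{JL}. We do not discuss their limits here.

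For the boundary Riemann problem, one works on $[0,L]$ and prescribes $u_\eps(0)=u_b$ and $u_\eps(L)=u_r$ in $\Bone$. Step 1 yields a solution with $TV(u_\eps)\le3|u_r-u_b|$, in the norm used above. The signs of the $\lam_j$ play no role, so the boundary may be characteristic.

For the relaxation approximation of a conservative system, the self-similar equations are
$$
-yu'+v'=0,\qquad-yv'+a^2B(u)u'=\bigl(f(u)-v\bigr)/\eps.
$$
Set $\widehat B(u,y)=B(u)-(y/a)^2\,\Id$. If $\eta$, $\delta$ and $L/a$ are small enough, \eqref{small} holds with $\widehat B$ in place of $B$. Step 1 then provides a solution of $\eps a^2(\widehat Bu')'=(Df(u)-y)u'$ joining $u_l$ to $u_r$. With $v=f(u)-\eps a^2\widehat Bu'$, both relaxation equations are satisfied, and $TV(u)+TV(v)\le3(1+L)|u_r-u_l|$.

\end{document}
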